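# Photon + di-jet amplitudes at large rapidity separation: three-loop logarithms and the two-loop gluon channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The QCD amplitudes for photon + di-jet production are known at two loops in the channels with external quarks and at one loop in the gluon channel. We go beyond both orders in the limit of a large rapidity separation between the jets, for all helicities and at full colour. For colour-octet exchange, we determine the three leading towers of high-energy logarithms at every loop order from two-loop five-point amplitudes and four-parton amplitudes. For a photon emitted near a quark jet, this fixes all logarithmic terms of the three-loop hard function. We also obtain the two-loop $gg\to gg\gamma$ amplitude at leading power, including its non-logarithmic part. A photon far from both jets is produced at leading power only from two loops on. We compute this amplitude in closed form for all partonic channels and resum its leading logarithms.

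## 1 Introduction

A prompt photon accompanied by two jets is a precise probe of multi-parton dynamics at hadron colliders. Badger et al. [1] computed this process at next-to-next-to-leading order (NNLO). Their calculation uses full-colour two-loop amplitudes for $0\to\bar qqgg\gamma$ and $0\to q\bar qQ\bar Q\gamma$, and the one-loop amplitude for $0\to gggg\gamma$.

The next order requires the first two at three loops and the third at two loops. Since Ref. [1], the two-loop five-parton amplitudes have been completed [2, 3], and three-loop four-point results have been extended from four partons [4] to vector-boson + jet production [5]. We are not aware of any three-loop result for photon + di-jet production, or of a two-loop result for $gg\to gg\gamma$.

We obtain such results for jets far apart in rapidity, which corresponds to a large di-jet mass at fixed transverse momenta. We treat three regions:

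- **Photon near a quark jet.** The leading-power amplitude starts at tree level.
- **Photon near a gluon jet.** It starts at one loop.
- **Photon between the jets and far from both.** It starts at two loops.

In each region we determine the terms $\alpha_s^nL^m$ with $m\ge n-2$, where $n$ is the loop order and $L$ is the large logarithm. We call this NNLL accuracy. There is one exception, colour-singlet exchange in the first region, which we fix only for $m\geq n-1$. The missing terms do not enter the hard function at NNLL. The main results are Eqs. (2.5), (2.9), (2.10) and (3.3).

Our tool is the Reggeon expansion of Refs. [6, 7], which has been applied to four partons through four loops [8] and to five partons at two loops [9]. The lowest-order factorisation of photon bremsstrahlung in a strong colour field is known from Ref. [10]. Photon production by a quark loop in such a field was studied by Benić and Fukushima [11], and a similar three-gluon mechanism was proposed for $J/\psi$ production [12]. The two-gluon impact factor of the photon goes back to Ref. [13]. It was applied to real photons at large momentum transfer by Ivanov and Wüsthoff [14] and to virtual photons by Evanson and Forshaw [15]. We combine these ingredients into multi-loop photon + di-jet amplitudes, and integrate the quark-loop vertex analytically at arbitrary virtuality.

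All results hold at leading power in the energy. We do not obtain the three-loop amplitudes at general kinematics, and we give no cross sections.

Section 2 derives the amplitudes and Section 3 the hard functions. We conclude in Section 4. Appendix A contains the transverse integrals.

## 2 High-energy amplitudes

### 2.1 Kinematics

We consider
$$A(p_A)+B(p_B)\to A(p_1)+\gamma(k)+B(p_2),$$
where $A$ and $B$ are massless quarks, antiquarks or gluons, moving along the plus and minus light-cone directions. Channels that exchange flavour between the two sides are power suppressed. Bold symbols denote transverse vectors, and
$$s=2p_A\cdot p_B,\qquad z=\frac{k^+}{p_A^+},\qquad \mathbf p=-\mathbf p_1,\qquad \mathbf q=-\mathbf p_2,\qquad \mathbf k=\mathbf p+\mathbf q .$$
In terms of rapidities we define
$$\Delta y=y_1-y_2,\qquad L=\Delta y-\frac{i\pi}2,\qquad \eta_1=y_1-y_\gamma,\qquad \eta_2=y_\gamma-y_2 .$$
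The first two regions are $\Delta y\to\infty$ at fixed $z$, and the third is $\eta_1,\eta_2\to\infty$. The transverse momenta are fixed and generic.

We use $d=4-2\epsilon$, $a_s=\alpha_s/(4\pi)$ and light-front helicity spinors. The photon couples through $-e\mathcal Q\,\bar\psi\gamma^\mu\psi A_\mu$, and $\mathcal Q_\Sigma=\sum_l\mathcal Q_l$ is the sum of the light-quark charges. Its polarisation vector obeys $\varepsilon\cdot p_B=0$ and has transverse part $\boldsymbol\varepsilon$.

The generator $T_A^c$ equals $t^c$, $-(t^c)^T$ or $(F^c)_{xy}=-if^{cxy}$ for a quark, antiquark or gluon, with $\operatorname{tr}t^ct^d=\delta^{cd}/2$. We also need
$$D_A^c=d^{cde}T_A^dT_A^e=\begin{cases}\pm C_D\,T_A^c&\text{quark, antiquark},\\[2pt] \tfrac{N_c}2\,d^{cxy}&\text{gluon},\end{cases}\qquad C_D=\frac{N_c^2-4}{2N_c}.\tag{2.1}$$

We normalise the five-point amplitude as $\mathcal A_\gamma=-\mathbf q^2\mathcal M/(2sg_s^2)$. The four-parton amplitude for $AB\to AB$, taken at $t=-\mathbf q^2$ and squared energy $s'=\mathbf q^2e^{\Delta y}$, is normalised in the same way with $s\to s'$ and called $\mathcal A_0$. Its Born value is $T_A\cdot T_B$.

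A term $a_s^nL^m$ is called N$^{n-m}$LL. The sign $\simeq$ means equality up to N$^3$LL and power corrections.

### 2.2 The Reggeon expansion

We take the following results from Refs. [6, 7].

1. At leading power, $i\mathcal M/(2s)=\langle\psi_B|e^{-HL}|\psi_A\rangle$. Each state depends only on its own side of the collision and is a sum of components $|\psi_m\rangle$ with $m$ Reggeons. The inner product is diagonal in $m$, and $H$ is symmetric.
2. The $k$-loop part of $|\psi_m\rangle$ is of order $g_s^{m+2k}$. For a single parton, the $k=0$ parts are the expansion of one Wilson line.
3. $H$ changes $m$ by even amounts, with $H_{m\to m\pm2j}=O(g_s^{2+2j})$. On one Reggeon it equals $-\alpha_g$, where
$$\alpha_g(\mathbf q^2)=2N_ca_s\Big[\frac1\epsilon-\ln\frac{\mathbf q^2}{\mu^2}+O(\epsilon)\Big]+O(a_s^2).$$
4. At leading order, $H_{2\to2}$ is the BFKL Hamiltonian, which depends on colour only through the $t$-channel Casimir. In an octet, a momentum-independent wave function is an eigenfunction with eigenvalue $-\alpha_g$. This is the bootstrap relation of Ref. [16].

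Two consequences will be used repeatedly.

**Power counting.** Consider a term that starts from the $k$-loop part of $|\psi_{A,m}\rangle$, ends on $|\psi_{B,m'}\rangle$, and contains steps that change the Reggeon number by $\pm2j_i$. It is N$^\nu$LL with
$$\nu\ \ge\ k+\frac{m+m'}2-1+\sum_i j_i\ \ge\ k+\max(m,m')-1 .\tag{2.2}$$
Loop corrections to the components with $m\ge3$ are therefore beyond NNLL. The one-loop part of $|\psi_{A,2}\rangle$ contributes only through the leading-order $H_{2\to2}$ and the lowest-order $|\psi_{B,2}\rangle$.

**Two-Reggeon exchange.** The lowest-order $|\psi_{B,2}\rangle$ is symmetric in the two colour indices and independent of momentum. Evolution preserves this symmetry, so colour-antisymmetric parts of $|\psi_{A,2}\rangle$ do not contribute.

Suppose that a part of $|\psi_{A,2}\rangle$ has colour factor $d^{cde}Y^c$, with arbitrary momentum dependence. It projects $|\psi_{B,2}\rangle$ onto $D_B^c$. Letting $H$ act on this side and using property 4, its contribution is
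$$\text{const}\times e^{\alpha_gL}\;Y\cdot D_B ,\tag{2.3}$$
where the constant depends neither on $B$ nor on $L$.

### 2.3 Structure of the amplitude for a photon near a quark

At lowest order, the only coloured particle that crosses the field of $B$ is the quark. It does so whether the photon is emitted before or after the crossing, and in both cases it receives the whole transfer $\mathbf q$. Hence $|\psi_{q\gamma}\rangle=R^{(0)}|\psi_q\rangle$ at this order, for every number of Reggeons [10]. The two emission diagrams give
$$R^{(0)}=2e\mathcal Q_q\sqrt{1-z}\;\xi\;\boldsymbol\varepsilon^*\cdot\left[\frac{\mathbf k-z\mathbf q}{(\mathbf k-z\mathbf q)^2}-\frac{\mathbf k}{\mathbf k^2}\right].\tag{2.4}$$
Here $\xi=1$ if the photon and quark helicities have the same sign, and $\xi=1-z$ otherwise. Using $s'$ instead of $s$ in $\mathcal A_0$ shifts $L$ by a constant, which changes the states only at loop level.

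The one-Reggeon component has a unique colour structure and conserves the quark helicity. We can thus define $R=\sum_na_s^nR^{(n)}$ to all orders by
$$|\psi_{q\gamma,1}\rangle=R\,|\psi_{q,1}\rangle .$$
The difference $|\psi_{q\gamma}\rangle-R|\psi_q\rangle$ has no one-Reggeon component, and its other components start at one loop. By Eq. (2.2), only its one-loop two-Reggeon part matters.

A quark line admits three colour tensors with two adjoint indices: $\delta^{de}$, $d^{cde}t^c$ and $f^{cde}t^c$. The last does not contribute, and the second is covered by Eq. (2.3). Therefore
$$\boxed{\ \mathcal A_\gamma\simeq R\,\mathcal A_0+a_s^2\,\Delta_q\,e^{\alpha_gL}\,T_A\cdot D_B+\mathcal S\ }\tag{2.5}$$
where $R$ and $\Delta_q$ are independent of $B$ and $L$. The remainder $\mathcal S$ is a $t$-channel colour singlet and is purely NNLL. Antiquarks follow by charge conjugation.

All Regge cuts of the four-parton amplitude, including three-Reggeon exchange, appear in Eq. (2.5) with the common factor $R$. In the octet, the only other term is the one proportional to $\Delta_q$.

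The coefficients are fixed by Ref. [1]. For $B=g$, the structures $T_A\cdot T_B$ and $T_A\cdot D_B$ are the antisymmetric and symmetric octets. In the notation of that paper they correspond to $\mathcal A_{34}-\mathcal A_{43}$ and $\mathcal A_{34}+\mathcal A_{43}$. Through two loops, $R$ is the ratio of the antisymmetric-octet components of $\mathcal A_\gamma$ and $\mathcal A_0$. The symmetric octet then gives $\Delta_q$.

For any $B$, the octet part of the coefficient of $a_s^3$ is consequently
$$\mathcal A_\gamma^{(3)}=R^{(0)}\mathcal A_0^{(3)}+R^{(1)}\mathcal A_0^{(2)}+R^{(2)}\mathcal A_0^{(1)}+\alpha_g^{(1)}L\,\Delta_q\,T_A\cdot D_B+O(L^0),\tag{2.6}$$
with $\mathcal A_0^{(3)}$ known from Ref. [4].

### 2.4 Structure of the amplitude for a photon near a gluon

The transition $g\to g\gamma$ needs a closed quark loop, so all components of its state start at one loop. By Eq. (2.2), only those with one and two Reggeons contribute at NNLL.

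The photon is odd under charge conjugation, so the colour tensor of the gluons and Reggeons must be odd as well. With one Reggeon, this selects $d^{cxy}$, that is, $D_A^c$.

With two Reggeons $d,e$, the odd tensors are the three differences between a trace of four generators and its reverse. One of them is symmetric in $d,e$:
$$\operatorname{tr}\big([t^x,t^y]\{t^d,t^e\}\big)\ \propto\ d^{cde}(F^c)_{xy}.$$
The other two, $\operatorname{tr}(\{t^x,t^y\}[t^d,t^e])$ and $\operatorname{tr}(t^xt^dt^yt^e-t^xt^et^yt^d)$, are antisymmetric and do not contribute. Equation (2.3) then gives
$$\mathcal A_\gamma\simeq e^{\alpha_gL}\Big[C\,c_B\,D_A\cdot T_B+a_s^2\,\Delta_g\,T_A\cdot D_B\Big].\tag{2.7}$$

The factors $C=O(a_s)$ and $\Delta_g$ are independent of $B$ and $L$. The usual one-Reggeon impact factor $c_B=1+O(a_s)$ is needed at one loop, where it is known from four-parton scattering [7]. For a gluon it is a matrix in helicity space.

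For $B=q$, Eq. (2.1) shows that the amplitude has the form
$$\mathcal A_{gq\to g\gamma q}\simeq U_d\;D_A\cdot T_B+U_f\;T_A\cdot T_B .\tag{2.8}$$
Through two loops, $U_d$ and $U_f$ are the symmetric- and antisymmetric-octet components of the $\bar qqgg\gamma$ amplitude of Ref. [1]. Eliminating $C$ and $\Delta_g$, we find
$$\boxed{\ \mathcal A_{gg\to g\gamma g}\simeq\frac{c_g}{c_q}\,U_d\;D_A\cdot T_B+\frac{2N_c}{N_c^2-4}\,U_f\;T_A\cdot D_B\ }\tag{2.9}$$

At two loops, NNLL accuracy includes the term without logarithms. Equation (2.9) is therefore the complete leading-power two-loop amplitude of the gluon channel in this region. Equation (2.7), with the two-loop trajectory, also gives the $L^2$ and $L$ terms at three loops in both channels.

### 2.5 Structure of the amplitude for a central photon

A central particle is described by a vertex operator inserted between $e^{-H\eta_1}$ and $e^{-H\eta_2}$ [6, 9]. Emission from the lines $A$ and $B$ is now power suppressed, as Eq. (2.4) illustrates for $z\to0$. The photon must couple to a central quark loop, so the vertex between $m$ and $n$ Reggeons is of order $e\,g_s^{m+n}$.

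The $1\to1$ vertex vanishes to all orders, because $\delta^{cd}$ is even under charge conjugation. The counting behind Eq. (2.2) gives $\nu\ge m+n-1$. At NNLL we thus need only the lowest-order $1\to2$ and $2\to1$ vertices, whose colour factor is $d^{cde}$.

The single Reggeon evolves with the gluon trajectory. By Eq. (2.3), so does the pair. With the vertex computed in the next subsection, we obtain
$$\boxed{\begin{aligned}\mathcal M\simeq{}&-\,\frac{i\,s\,\alpha_s^3\,e\mathcal Q_\Sigma}{\mathbf p^2\,\mathbf q^2}\;e^{\alpha_g(\mathbf p^2)\eta_1+\alpha_g(\mathbf q^2)\eta_2}\\&\times\Big[T_A\cdot D_B\;\boldsymbol\varepsilon^*\cdot\mathbf V(\mathbf p,\mathbf q)+D_A\cdot T_B\;\boldsymbol\varepsilon'^*\cdot\mathbf V(\mathbf q,\mathbf p)\Big]\end{aligned}}\tag{2.10}$$
for all partons $A$ and $B$, whose helicities are conserved.

The second term is the mirror image of the first. It contains
$$\boldsymbol\varepsilon'=\boldsymbol\varepsilon-2\,\mathbf k\,\frac{\mathbf k\cdot\boldsymbol\varepsilon}{\mathbf k^2},$$
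which is the transverse part of the same polarisation vector in the gauge $\varepsilon\cdot p_A=0$. The vertex is
$$\mathbf V(\mathbf p,\mathbf q)=X_0\,\mathbf p+2X_2\Big(\mathbf p-2\mathbf q\,\frac{\mathbf p\cdot\mathbf q}{\mathbf q^2}\Big)+2\tau X_1\,\mathbf q,\qquad\tau=\frac{\mathbf p^2}{\mathbf q^2}.\tag{2.11}$$
With $w=\tau-1$, $\lambda=\ln\tau$ and $\Lambda=\zeta_2-\operatorname{Li}_2(1-1/\tau)$, the three functions are
$$\begin{aligned}
X_0&=\frac83\Lambda+\frac{2(3\tau^2-3\tau+2)\lambda^2}{3w^3}-\frac{8\tau(\tau+2)\lambda}{3w^3}+\frac{8(2\tau+1)}{3w^2},\\
X_1&=\frac23\Lambda+\frac{(3\tau+1)\lambda^2}{3w^3}-\frac{2(\tau+2)(\tau+3)\lambda}{3w^3}+\frac{2(13-\tau)}{3w^2},\\
X_2&=-2-\tau\left[\frac43\Lambda+\frac{2\lambda^2}{3w^3}-\frac{2(2\tau^2-5\tau+9)\lambda}{3w^3}+\frac{2(11-5\tau)}{3w^2}\right].
\end{aligned}\tag{2.12}$$

### 2.6 Computation of the quark-loop vertex

We compute the two-loop diagrams in which a quark box joins the photon to one gluon from $A$ and two gluons from $B$. We take $A$ to be a quark and keep $z$ finite. For $z\to0$ its coupling becomes eikonal, and the result holds for any parton. The integrals are finite, so we set $\epsilon=0$.

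**The current.** The gluon emitted by $A$ has virtuality $Q^2=\mathbf p^2/(1-z)$ and couples to $J^\mu=\bar u(p_1)\gamma^\mu u(p_A)$. The components of this current along the longitudinal and transverse gluon polarisations are
$$J_L=\frac{QJ^+}{k^+}=\frac2z\sqrt{1-z}\,Q,\qquad \mathbf J_T=\mathbf J-\frac{J^+}{k^+}\,\mathbf p=-\frac2z\,\mathbf j .$$
Here
$$\mathbf j=\frac1{\sqrt{1-z}}\sum_{\pm}\xi_\pm\,(\boldsymbol\varepsilon_\pm^*\cdot\mathbf p)\,\boldsymbol\varepsilon_\pm ,$$
with $\xi_\pm$ as in Eq. (2.4). For $z\to0$ we have $\mathbf j\to\mathbf p$.

**The dipole representation.** Let the loop quark have momentum fraction $x=1-\bar x$, helicity $h/2$ and relative transverse momentum $\boldsymbol\kappa$. Define
$$m^2=x\bar xQ^2,\qquad v_h^i=(1-2x)\kappa^i+ih\,\epsilon^{ij}\kappa^j .$$
The standard light-front wave functions of the incoming gluon and outgoing photon are
$$\Psi_J=\frac{2x\bar xQJ_L-\mathbf J_T\cdot\mathbf v_h}{\boldsymbol\kappa^2+m^2},\qquad\Psi_\gamma=-\frac{\boldsymbol\varepsilon\cdot\mathbf v_h}{\boldsymbol\kappa^2}.$$
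In terms of their Fourier transforms, the high-energy box amplitude is [13, 14]
$$\begin{aligned}i\mathcal M={}&2zs\,\frac{g_s^2e\mathcal Q_\Sigma}{Q^2}\,T_A^c\int_0^1\frac{dx}{4\pi}\int d^2\mathbf r\,d^2\mathbf b\;e^{-i\mathbf q\cdot\mathbf b}\\&\times\sum_h\Psi_\gamma^*\Psi_J\;\operatorname{tr}\big[t^cU^\dagger(\mathbf b-x\mathbf r)\,U(\mathbf b+\bar x\mathbf r)\big].\end{aligned}\tag{2.13}$$
The Wilson line $U=e^{i\chi^dt^d}$ is expanded to second order in the field of $B$,
$$\chi^d(\mathbf r)=-g_s^2T_B^d\int\frac{d^2\boldsymbol\ell}{(2\pi)^2}\frac{e^{i\boldsymbol\ell\cdot\mathbf r}}{\boldsymbol\ell^2}.$$

The overlap of the wave functions is even under the exchange of quark and antiquark. This removes the linear term of the trace and the term with $f^{cde}$. What remains is $-\frac18d^{cde}\,\delta\chi^d\,\delta\chi^e$, where $\delta\chi$ is the difference of the fields at the two positions. Returning to momentum space,
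$$i\mathcal M=-\frac{zs\,g_s^6\,e\mathcal Q_\Sigma}{64\pi^2Q^2\mathbf q^2}\;T_A\cdot D_B\int_0^1dx\,\langle G\rangle,\tag{2.14}$$
where
$$G(\mathbf P)=\sum_h\int\frac{d^2\boldsymbol\kappa}{(2\pi)^2}\,\Psi_\gamma^*(\boldsymbol\kappa+\mathbf P)\,\Psi_J(\boldsymbol\kappa),$$
$$\langle f\rangle=\frac{\mathbf q^2}\pi\int d^2\boldsymbol\ell\;\frac{f(\bar x\mathbf q)+f(-x\mathbf q)-f(\boldsymbol\ell-x\mathbf q)-f(\bar x\mathbf q-\boldsymbol\ell)}{\boldsymbol\ell^2(\mathbf q-\boldsymbol\ell)^2}.\tag{2.15}$$

**The overlap.** With $\boldsymbol\kappa'=\boldsymbol\kappa+\mathbf P$, the helicity sums are
$$\begin{aligned}\sum_hv_h^{i*}(\boldsymbol\kappa')\,v_h^j(\boldsymbol\kappa)&=2\big[(1-2x)^2\kappa'^i\kappa^j+\delta^{ij}\boldsymbol\kappa\cdot\boldsymbol\kappa'-\kappa^i\kappa'^j\big],\\ \sum_hv_h^{i*}(\boldsymbol\kappa')&=2(1-2x)\kappa'^i .\end{aligned}$$
Averaging over the direction of $\boldsymbol\kappa$ and integrating over its modulus gives
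$$\begin{aligned}\int\frac{d^2\boldsymbol\kappa}\pi\frac{\kappa'^i}{\boldsymbol\kappa'^2(\boldsymbol\kappa^2+m^2)}&=\frac{P^i}{\mathbf P^2}\,\mathcal L,\\ \int\frac{d^2\boldsymbol\kappa}\pi\frac{\kappa'^i\kappa^j}{\boldsymbol\kappa'^2(\boldsymbol\kappa^2+m^2)}&=\frac{\delta^{ij}}2(\text{const}-\mathcal L)+\Pi^{ij}(\mathbf P)\,\mathcal B,\end{aligned}$$
where
$$\mathcal L=\ln\Big(1+\frac{\mathbf P^2}{m^2}\Big),\qquad\mathcal B=\frac{m^2}{\mathbf P^2}\,\mathcal L-1,\qquad\Pi^{ij}(\mathbf P)=\frac{P^iP^j}{\mathbf P^2}-\frac{\delta^{ij}}2 .$$
The divergent constant cancels in Eq. (2.15). Dropping it,
$$\begin{aligned}G=-\frac1{\pi z}\,\boldsymbol\varepsilon^*\cdot\Big[&-(x^2+\bar x^2)\,\mathcal L\,\mathbf j-4x\bar x\,\mathcal B\,\Pi(\mathbf P)\,\mathbf j\\&+2\sqrt{1-z}\;x\bar x(1-2x)\,Q^2\frac{\mathbf P}{\mathbf P^2}\,\mathcal L\Big].\end{aligned}$$

**The result.** The three remaining integrals define functions of $\tau=Q^2/\mathbf q^2$:
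$$\begin{aligned}X_0&=-\int_0^1dx\,(x^2+\bar x^2)\,\langle\mathcal L\rangle,\\ X_1\frac{\mathbf q}{\mathbf q^2}&=\int_0^1dx\,x\bar x(1-2x)\Big\langle\frac{\mathbf P}{\mathbf P^2}\mathcal L\Big\rangle,\\ X_2\,\Pi(\mathbf q)&=\int_0^1dx\,x\bar x\,\langle\mathcal B\,\Pi(\mathbf P)\rangle .\end{aligned}\tag{2.16}$$
Appendix A shows that they are given by Eq. (2.12). Hence
$$i\mathcal M=\frac{s\,\alpha_s^3\,e\mathcal Q_\Sigma}{Q^2\mathbf q^2}\,T_A\cdot D_B\;\boldsymbol\varepsilon^*\cdot\mathbf V_z,\tag{2.17}$$
$$\mathbf V_z=X_0\,\mathbf j+2X_2\Big(\mathbf j-2\mathbf q\,\frac{\mathbf j\cdot\mathbf q}{\mathbf q^2}\Big)+2\sqrt{1-z}\,\tau X_1\,\mathbf q .$$

The limit $z\to0$ gives Eqs. (2.10) and (2.11). At finite $z$, Eq. (2.17) is the part of the second term of Eq. (2.5) that is proportional to $\mathcal Q_\Sigma$:
$$\Delta_q\big|_{\mathcal Q_\Sigma}=2\pi i\,e\mathcal Q_\Sigma\,\frac{\boldsymbol\varepsilon^*\cdot\mathbf V_z}{Q^2}.\tag{2.18}$$
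In particular $\Delta_q\ne0$, so the octet amplitude is not simply a multiple of the four-parton one.

### 2.7 Validation

**Real-photon limit.** Equation (2.12) gives $X_0(0)=\frac83(1+\pi^2/3)$ and $X_2(0)=-2$. If the incoming gluon in Eq. (2.13) is replaced by a real photon, the helicity-conserving and helicity-flip amplitudes for $\gamma q\to\gamma q$ have moduli
$$\frac{s}{\mathbf q^2}\,\alpha\,\alpha_s^2\,C_F\sum_l\mathcal Q_l^2\times\big\{X_0(0),\ 2|X_2(0)|\big\}.$$
For three flavours, the numerical factors are $\frac{64}{27}(1+\pi^2/3)$ and $\frac{32}9$. Both agree with Eq. (5.1) of Ref. [14].

**Spurious poles.** The poles of Eq. (2.12) at $\tau=1$ cancel, leaving
$$X_0=\tfrac83\zeta_2+\tfrac23,\qquad X_1=\tfrac23\zeta_2-\tfrac43,\qquad X_2=\tfrac53-\tfrac43\zeta_2 .$$

**Gauge invariance.** The vertex vanishes linearly as $\mathbf p\to0$, as the Ward identity for the single Reggeon requires.

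**Infrared poles.** Section 3.1 shows that Eq. (2.9) is compatible with the known infrared structure.

Equations (2.5), (2.10) and (2.18) also imply relations at two loops that could be tested against the expressions of Ref. [1]. We have not carried out that comparison.

## 3 Hard functions

### 3.1 Setup

We define finite remainders by minimal subtraction, $\mathcal R=\mathbf Z^{-1}\mathcal A$, as in Ref. [1]. This removes the need for higher orders in $\epsilon$ in the formulae above.

The dipole part of $\mathbf Z$ derives from the anomalous dimension [17]
$$\mathbf\Gamma=\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\gamma_{\rm cusp}\ln\frac{\mu^2}{-s_{ij}}+\sum_i\gamma^i .$$
The first non-dipole term appears at three loops [18]. There it is a pure pole multiplying the Born amplitude, so it does not affect the finite part.

When the photon is near $A$, the invariants of the coloured partons are, at leading power,
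$$s_{AB}=-s_{A2}=s,\qquad s_{12}=-s_{B1}=(1-z)s,\qquad s_{A1}=-\frac{\mathbf p^2}{1-z},\qquad s_{B2}=-\mathbf q^2 .$$
They follow from the invariants of $\mathcal A_0$ by rescaling $p_A$ by $|\mathbf p|/((1-z)|\mathbf q|)$ and $p_1$ by $|\mathbf p|/|\mathbf q|$. By colour conservation, a rescaling changes $\mathbf\Gamma$ by a multiple of the identity. Thus $\mathbf Z_\gamma=Z_c\mathbf Z_0$, where $Z_c$ is a number independent of $B$ and $L$.

The four-parton operator is [7, 19]
$$\mathbf Z_0=Z_AZ_B\exp\!\big[K\,(L\,\mathbf T_t^2+i\pi\,\mathbf T_{s-u}^2)\big],\qquad K=\frac{2a_s}\epsilon+O(a_s^2).\tag{3.1}$$
The factors $Z_{A,B}$ are colour-blind, $\mathbf T_t^2$ is the $t$-channel Casimir, and
$$\mathbf T_{s-u}^2\,(Y_A\otimes Y_B)=\tfrac12\{T_A^d,Y_A\}\otimes\{T_B^d,Y_B\}.$$

Consider first Eq. (2.7), where $\mathbf T_t^2=N_c$ on both structures. For a gluon $A$, write $(d^c)_{xy}=d^{cxy}$. The identity $\{F^c,d^d\}+\{F^d,d^c\}=2d^{cde}F^e$ gives
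$$\mathbf T_{s-u}^2\;D_A\cdot T_B=\frac{N_c}2\,T_A\cdot D_B\qquad\text{for every }B .$$
At our accuracy this operator acts at most once. The subtraction therefore only redefines $C$, $c_B$, $\alpha_g$ and $\Delta_g$, and it preserves the independence of $C$ and $\Delta_g$ from $B$. Equation (2.9) consequently holds for finite remainders, with $c_B$ replaced by $c_B/Z_B$.

### 3.2 The three-loop hard function for a photon near a quark

Apply $\mathbf Z_\gamma^{-1}$ to Eq. (2.5). Its last two terms are already NNLL, so only the leading-logarithmic part of Eq. (3.1) acts on them, and this part does not mix $t$-channel representations.

Choose $\mu^2=\mathbf q^2$, where the finite part of the one-loop trajectory vanishes. Through three loops,
$$\mathcal R_\gamma\simeq r\,\mathcal R_0+a_s^2\,\Delta_q\,T_A\cdot D_B+\mathcal S',\qquad r=\frac R{Z_c},\tag{3.2}$$
where $\mathcal S'$ is a singlet at NNLL. The two octet projections for $B=g$ show that $r$ is finite through two loops and that $\Delta_q$ is finite.

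We now square Eq. (3.2) and sum over colours and helicities. There are three kinds of term:

- The singlet part of $\mathcal R_0$ starts at NLL, so its interference with $\mathcal S'$ is N$^3$LL.
- The leading-logarithmic part of $\mathcal R_0$ is just the Born term at this scale. Its interference with $\Delta_q$ is a constant of order $a_s^2$.
- By parity, the summed $|\mathcal R_0|^2$ does not depend on the helicity of $A$. The term $|r\mathcal R_0|^2$ therefore factorises.

Write each hard function as $\mathcal H=\mathcal H^{(0)}\big(1+\sum_na_s^nh^{(n)}\big)$. Let $1+\sum_na_s^n\rho_n$ be the helicity sum of $|r|^2$ divided by its Born value. Then
$$h_\gamma^{(1)}=h_0^{(1)}+\rho_1,\qquad h_\gamma^{(3)}=h_0^{(3)}+\rho_1h_0^{(2)}+\rho_2h_0^{(1)}+O(\Delta y^0).$$

At this scale $h_0^{(1)}$ is independent of $\Delta y$. The coefficient of $\Delta y$ in $h_0^{(2)}$ is twice the finite part of the two-loop trajectory [7, 20]. We arrive at
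$$\boxed{\ h_\gamma^{(3)}=h_0^{(3)}+2\Delta y\Big[N_c^2\Big(\frac{404}{27}-2\zeta_3\Big)-\frac{56}{27}N_cn_f\Big]\big(h_\gamma^{(1)}-h_0^{(1)}\big)+O(\Delta y^0)\ }\tag{3.3}$$

This holds at full colour for gluon, quark and antiquark $B$. Its right-hand side contains only the published three-loop four-parton amplitudes [4] and one-loop quantities. Other values of $\mu$ follow from the renormalisation group and the two-loop hard functions of Ref. [1].

### 3.3 The gluon channel for a central photon

For two gluons, the two colour structures in Eq. (2.10) are orthogonal. Each has squared norm $N_c^2(N_c^2-1)(N_c^2-4)/4$. Averaging over initial and summing over final colours and helicities gives, at lowest order,
$$\overline{\sum}|\mathcal M|^2=\alpha_s^6\,e^2\mathcal Q_\Sigma^2\;\frac{N_c^2(N_c^2-4)}{4(N_c^2-1)}\;\frac{s^2}{(\mathbf p^2\mathbf q^2)^2}\,\Big[\mathbf V(\mathbf p,\mathbf q)^2+\mathbf V(\mathbf q,\mathbf p)^2\Big].\tag{3.4}$$
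The leading logarithms of the finite remainder multiply this by
$$\exp\Big[-4N_ca_s\Big(\eta_1\ln\frac{\mathbf p^2}{\mu^2}+\eta_2\ln\frac{\mathbf q^2}{\mu^2}\Big)\Big].$$

The one-loop amplitude used at NNLO is power suppressed in this region, as are the Born amplitudes of the quark channels. At sufficiently large separation, the two-loop term proportional to $\mathcal Q_\Sigma$ therefore dominates the exclusive amplitude in every channel. This does not conflict with the small effect of such terms found in Ref. [1], which concerns inclusive cross sections in a limited rapidity range.

## 4 Conclusions

We have extended the photon + di-jet amplitudes beyond the orders used at NNLO, in the limit of widely separated jets and without a colour approximation. The octet-exchange amplitudes are determined at NNLL to all loop orders by two-loop five-point amplitudes and four-parton amplitudes. For a photon near a quark, all logarithmic terms of the three-loop hard function follow. The two-loop $gg\to gg\gamma$ amplitude is fixed completely at leading power, by Eq. (2.9) for a photon near a jet and in closed form by Eq. (2.10) for a central photon.

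The non-logarithmic three-loop terms, the singlet remainder $\mathcal S$ beyond two loops, and the power corrections remain open. The formulae given here provide boundary conditions and checks for a future calculation at general kinematics.

## A Transverse integrals

Set $\mathbf q=(1,0)$ and treat $\mathbf P$ as a complex number $P$. With $\sigma=|P|^2/(x\bar x)$, we have $\mathcal L=\ln(1+\sigma/\tau)$ and
$$\begin{aligned}-\mathcal L&=\int_\tau^\infty d\tau'\Big(\frac1{\sigma+\tau'}-\frac1{\tau'}\Big),\\ \frac{\mathcal L}{\bar P}&=\frac1{x\bar x}\int_\tau^\infty\frac{d\tau'}{\tau'}\frac P{\sigma+\tau'},\\ \frac P{\bar P}\,\mathcal B&=-\frac\tau{x\bar x}\int_\tau^\infty\frac{d\tau'}{\tau'^2}\frac{P^2}{\sigma+\tau'} .\end{aligned}$$
Define $I_n=\langle P^n/(\sigma+\tau)\rangle$ and
$$J_0=\int_0^1dx\,(x^2+\bar x^2)I_0,\qquad J_1=\int_0^1dx\,(1-2x)I_1,\qquad J_2=\int_0^1dx\,I_2 .$$
Equation (2.16) becomes
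$$X_0=\int_\tau^\infty d\tau'\,J_0,\qquad X_1=\int_\tau^\infty\frac{d\tau'}{\tau'}\,J_1,\qquad X_2=-\tau\int_\tau^\infty\frac{d\tau'}{\tau'^2}\,J_2 .\tag{A.1}$$

**The integral over $\boldsymbol\ell$.** In the variable $P=\ell-x$, the denominator of Eq. (2.15) splits as
$$\frac1{|P-\bar x|^2|P+x|^2}=\frac1{|P|^2+x\bar x}\left[\frac{\bar x}{|P-\bar x|^2}+\frac x{|P+x|^2}\right].$$
We remove discs of radius $r_0\to0$ around both poles. The last two terms of Eq. (2.15) then give equal integrals.

For real $c$, the angular average of $P^n/|P-c|^2$ at $|P|^2=\rho$ is
$$\frac{c^n\min(1,\rho/c^2)^n}{|\rho-c^2|}.$$
To treat the singularity at $P=c$, we subtract and add a multiple of $\min(1,c^2/|P|^2)/|P-c|^2$, whose integral outside the disc is $\pi\ln(c^2/r_0^2)$. The dependence on $r_0$ cancels against the first two terms of Eq. (2.15).

With $y=\bar x/x$, we also use
$$\ln\bar x^2+\int_0^\infty\frac{d\sigma}{|\sigma-y|}\Big[\frac{1+y}{1+\sigma}-\min\Big(1,\frac y\sigma\Big)\Big]=\ln y .$$
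The result is $I_n=-2[\beta_n(x)+(-1)^n\beta_n(\bar x)]$, where
$$\beta_n=\bar x^n\left\{\frac{\ln y}{y+\tau}+\int_0^\infty\frac{(1+y)\,d\sigma}{(1+\sigma)|\sigma-y|}\left[\frac{\min(1,\sigma/y)^n}{\sigma+\tau}-\frac1{y+\tau}\right]\right\}.$$
The integrand is rational on each side of $\sigma=y$. With $u=\bar x+x\tau$ and $E=(\lambda-\ln u)/w$, we find
$$\begin{aligned}\beta_0&=\frac1u\Big[x\ln y-\frac{2\ln u-\lambda}w\Big],\\ \beta_1&=\bar x\beta_0-E,\\ \beta_2&=\bar x^2\beta_0-(\bar x-x\tau)E+x\ln x .\end{aligned}\tag{A.2}$$

**The integral over $x$.** Powers of $x$ are reduced with $x/u=(1-1/u)/w$, starting from
$$\int_0^1dx\,\frac{\ln y}u=\frac{\lambda^2}{2w},\qquad\int_0^1dx\,\frac{2\ln u-\lambda}u=0 .$$
The moments $b_k=\int_0^1dx\,x^k\beta_0$ and $e_k=\int_0^1dx\,x^kE$ are
$$\begin{aligned}
b_0&=-\frac{\lambda^2}{2w^2},\\
b_1&=\frac{\lambda^2}{2w^3}-\frac{(\tau+1)\lambda}{w^3}+\frac2{w^2}-\frac1{2w},\\
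b_2&=-\frac{\lambda^2}{2w^4}+\frac{(\tau+2-w^2/2)\lambda}{w^4}-\frac3{w^3}+\frac1{w^2}-\frac1{2w},\\
e_0&=\frac1w-\frac\lambda{w^2},\qquad e_1=\frac1{4w}-\frac1{2w^2}+\frac\lambda{2w^3}.
\end{aligned}$$
By the symmetry $x\leftrightarrow\bar x$, the two terms of $I_n$ contribute equally to $J_n$. Therefore
$$\begin{aligned}
J_0&=-4\,[b_0-2b_1+2b_2]\\&=\frac{2(\tau^2+1)\lambda^2-4(\tau^2+4\tau+1)\lambda}{w^4}+\frac{8(\tau+2)}{w^3},\\[4pt]
J_1&=-4\,[b_0-3b_1+2b_2-e_0+2e_1]\\&=\frac{2\tau(\tau+1)(\lambda^2-6\lambda)}{w^4}+\frac{4(5\tau+1)}{w^3},\\[4pt]
J_2&=-4\,[b_0-2b_1+b_2-e_0+(1+\tau)e_1-\tfrac14]\\&=\frac{2\tau^2(\lambda^2-6\lambda)}{w^4}+\frac{2(\tau^2+6\tau-1)}{w^3}.
\end{aligned}\tag{A.3}$$

**The integral over $\tau'$.** Since $d\Lambda/d\tau=-\lambda/(\tau w)$, differentiating Eq. (2.12) gives
$$X_0'=-J_0,\qquad X_1'=-\frac{J_1}\tau,\qquad\Big(\frac{X_2}\tau\Big)'=\frac{J_2}{\tau^2}.$$
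The functions $X_0$, $X_1$ and $X_2/\tau$ vanish as $\tau\to\infty$. They are therefore the integrals in Eq. (A.1).
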